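\documentclass[12pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\V{\mathcal{V}}
\def\X{\mathcal{X}}
\def\D{\mathcal{D}}
\def\ux{\underline{x}}
\def\ay{\mathbf{i}}
\def\rr{\mathfrak{r}}
\def\eps{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Motivic irrationality from Lucas congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kerr's irrationality criterion for special values of higher normal functions, in which Lucas congruences replace mirror symmetry and the hypothesis of a facile cover is no longer needed.
\end{abstract}
\maketitle

\section{Introduction}\label{S1}

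Ap\'ery's proof that $\zeta(3)$ is irrational (see \cite{vdP}) plays two properties of one recurrence against each other: it has a solution which decays very quickly, and its rational solutions have small denominators. Beukers and Peters \cite{BP} traced the recurrence to a pencil of $K3$ surfaces. Kerr \cite{Ke} then explained the decaying solution as the Taylor series of a higher normal function, and extracted a criterion valid in every dimension. It concerns a reflexive Laurent polynomial $\phi(x_1,\ldots,x_n)$ whose pencil of level sets has an involution and two conifold points, one of them within $e^{-n}$ of the origin. Under hypotheses recalled in \S\ref{S3}, the value $\tilde V_\phi(0)$ of the associated normal function does not lie in $\QQ^\times$ \cite[Thm.~3.2]{Ke}.

The hard part of Kerr's argument is the denominators. To control them he assumes that a finite cover of the pencil lives in the toric variety of a second, ``facile'', polytope; for $n\geq4$ this notion includes the Hyperplane Conjecture for that polytope. He estimates the coefficients of its GKZ series, passes to a full basis of logarithmic periods, recovers the normal function from these by variation of constants, and combines the outcome with a second, factorial, bound.

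In this paper we read the denominators off the recurrence instead. The proof has two parts:
\begin{itemize}[leftmargin={*}]
\item the Picard--Fuchs equation amounts to a three-term recurrence, which is satisfied by the constant terms $a_m$ of the powers $\phi^m$ and, after its initial step, by the Taylor coefficients of $\tilde V_\phi$; and
\item the $a_m$ obey the Lucas congruences, and this alone forces every rational solution to have denominators at most $e^{nm+o(m)}$ (Theorem \ref{thA}).
\end{itemize}
The second part uses only $2\times2$ matrices and Lagrange interpolation. The result, Theorem \ref{thB}, is Kerr's theorem with the facile cover deleted from the hypotheses and with the value $0$ excluded as well.

Two earlier denominator bounds come close to Theorem \ref{thA}. Fischler and Rivoal \cite{FR}, using the $p$-adic estimates of Christol and Dwork, treat all differential operators of geometric origin. Their bound contains an unspecified factor $C^m$, contributed by finitely many primes, which the threshold $e^{-n}$ cannot absorb. Pineda Montoya \cite[Thm.~1.6]{PM} proves the sharp bound for the fifteen sporadic Ap\'ery-like recurrences, where $n=2$ or $3$. He too uses Lucas congruences and translates of the recurrence at the scales $p^i$ (his ``responses'' are essentially the entries of our matrix products), together with an integral triangular form of the differential system. We need no such form, and so $n$ can be arbitrary. The idea of setting Lagrange interpolation against a lower bound for one solution is borrowed from localization theory for Jacobi operators \cite{Ji}. On the geometric side, the route to the inhomogeneous equation through the Yukawa coupling is that of \cite[\S4]{DK} and \cite{Ke}, and we have only shortened it.

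The arithmetic is in \S\ref{S2}, which involves no geometry. The criterion is stated and proved in \S\ref{S3}, and \S\ref{S4} returns to Ap\'ery's examples. We write $\delta_t=t\frac{d}{dt}$, $L_m=\mathrm{lcm}\{1,\ldots,m\}$, and $\ord_p$ for the $p$-adic valuation. Divisibility of polynomials and matrices is meant coefficientwise.

\section{Good digits}\label{S2}

Fix $n\geq1$, $\sigma\in\{\pm1\}$ and $h\in\ZZ[x]$, and consider the recurrence
\begin{equation}\label{rec}
(k+1)^nu_{k+1}=h(k)u_k-\sigma k^nu_{k-1}.
\end{equation}
We assume that it holds for all $k\geq0$ for a sequence of \emph{integers} $a_{-1}=0,\ a_0=1,\ a_1,\ldots$ which satisfies the \emph{Lucas congruences}
\begin{equation}\label{lucas}
a_{pj+d}\equiv a_ja_d\pmod p\qquad(p\text{ prime},\ j\geq0,\ 0\leq d<p).
\end{equation}
Given $p$, call a digit $d\in\{0,\ldots,p-1\}$ \emph{good} if $p\nmid a_d$. By \eqref{lucas}, $p\nmid a_k$ whenever all the base-$p$ digits of $k$ are good.

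\begin{lem}\label{good}
At least $(p+1)/2$ digits are good. In particular, $0$ and some nonzero digit are good.
\end{lem}
\begin{proof}
If $p$ divided two consecutive terms among $a_0,\ldots,a_p$, running \eqref{rec} backwards would give $p\mid a_0$. For odd $p$, each of the pairs $\{1,2\},\ldots,\{p-2,p-1\}$ therefore contains a good digit. For $p=2$ we have $a_2\equiv a_1$, so $a_1$ is odd.
\end{proof}

The next lemma turns divisibility at a few points into divisibility of a polynomial.

\begin{lem}\label{interp}
Let $S$ be a set of $K\geq1$ integers, and $c$ an integer with $\sum_{y'\in S\setminus\{y\}}\ord_p(y-y')\leq c$ for each $y\in S$. If $F\in\ZZ[x]$ and $p^{K+c}\mid F(py)$ for all $y\in S$, then $p^K$ divides the polynomial $F(px)$.
\end{lem}
\begin{proof}
Divide $F$ by $\prod_{y\in S}(x-py)$, with quotient $G\in\ZZ[x]$. Replacing $x$ by $px$ and applying Lagrange's formula to the remainder, we get
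\[
F(px)=p^KG(px)\prod_{y\in S}(x-y)+\sum_{y\in S}F(py)\prod_{y'\neq y}\frac{x-y'}{y-y'}.
\]
Every coefficient on the right has valuation at least $K$.
\end{proof}

\begin{thm}\label{thA}
Under the above assumptions, let $(u_k)_{k\geq0}$ satisfy \eqref{rec} for $k\geq1$, with $u_0,u_1\in\ZZ$. Then there are positive integers $E_m=e^{o(m)}$, with no prime factor greater than $2n-3$, such that $E_mL_m^nu_m\in\ZZ$ for all $m\geq1$.
\end{thm}

\begin{proof}
Put
\[
M(x)=\begin{pmatrix}h(x)&-\sigma x^n\\(x+1)^n&0\end{pmatrix},\quad
\alpha_k=\begin{pmatrix}a_k\\a_{k-1}\end{pmatrix},\quad
\beta_k=\begin{pmatrix}-a_{k-1}&a_k\end{pmatrix}.
\]
The recurrence gives
\begin{equation}\label{eigen}
M(k)\alpha_k=(k+1)^n\alpha_{k+1},\qquad\beta_{k+1}M(k)=\sigma k^n\beta_k\qquad(k\geq0),
\end{equation}
and likewise
\begin{equation}\label{prod}
m!^n\begin{pmatrix}u_m\\u_{m-1}\end{pmatrix}=M(m-1)\cdots M(1)\begin{pmatrix}u_1\\u_0\end{pmatrix}.
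\end{equation}
So we must show that products of consecutive matrices $M(k)$ are nearly divisible by $n$th powers of factorials.

Fix a prime $p$. For $i\geq0$ write $q=p^i$, and set
\[
B_i(x)=M(qx+q-1)\cdots M(qx+1)M(qx),\qquad w_i=n\ord_p(q!).
\]
Thus $w_0=0$ and $w_{i+1}=pw_i+n$. Define the \emph{defect} $\eps_i$ to be the least integer $\geq0$ for which $C_i(x):=p^{\eps_i-w_i}B_i(x)$ has entries in $\ZZ[x]$; clearly $\eps_0=0$. Since $q!$ divides any product of $q$ consecutive integers, \eqref{eigen} yields
\begin{equation}\label{kill}
B_i(j)\alpha_{qj}\equiv0,\qquad\beta_{q(j+1)}B_i(j)\equiv0\pmod{p^{w_i}}\qquad(j\geq0).
\end{equation}
To pass from one scale to the next, put $F_i(x)=C_i(x+p-1)\cdots C_i(x)$. Then
\begin{equation}\label{scale}
B_{i+1}(x)=p^{\,w_{i+1}-n-p\eps_i}F_i(px),
\end{equation}
and consequently
\begin{equation}\label{gain}
p^K\mid F_i(px)\quad\Longrightarrow\quad\eps_{i+1}\leq\max\{0,\ p\eps_i+n-K\}.
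\end{equation}

\smallskip\noindent\emph{Claim 1. If there are $n$ good digits, then every $\eps_i$ is zero.} By Lemma \ref{good}, this covers all $p>2n-3$.

Suppose $\eps_i=0$, and let $y$ be a good digit. By \eqref{scale}, and \eqref{kill} at level $i+1$, we have $F_i(py)\alpha_{pqy}\equiv0\pmod{p^n}$. The second column of $M(qx)$ is divisible by $x^n$, hence so is that of $F_i(x)$. Thus the second column of $F_i(py)$ vanishes modulo $p^n$. Since the top entry $a_{pqy}$ of $\alpha_{pqy}$ is prime to $p$, the first column vanishes too. Lemma \ref{interp}, with $S$ a set of $n$ good digits and $c=0$, gives $p^n\mid F_i(px)$. So $\eps_{i+1}=0$ by \eqref{gain}.

\smallskip\noindent\emph{Claim 2. For every $p$, we have $\eps_i=O\big((p-\frac14)^i\big)$.}

It suffices to prove that $\eps_{i+1}\leq(p-\frac14)\eps_i+n+1$. If $\eps_i\leq1$, this follows from \eqref{gain} with $K=0$. Otherwise choose $K=2^b$, $b\geq0$, with $\eps_i/4<K\leq\eps_i/2$. Take a good digit $d\neq0$, and let $S$ consist of the $K$ integers in $[0,p^b)$ all of whose digits are $0$ or $d$. For $1\leq l\leq b$, each element of $S$ is congruent modulo $p^l$ to exactly $2^{b-l}-1$ others. Summing over $l$, we see that Lemma \ref{interp} applies to $S$ with $c=K$.

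Let $y\in S$ and $j=py+d$, so that $p\nmid a_{qj}$. Multiply the identity
\[
a_{qj}\begin{pmatrix}1&0\\0&1\end{pmatrix}=\alpha_{qj}\begin{pmatrix}1&0\end{pmatrix}+\begin{pmatrix}0\\1\end{pmatrix}\beta_{qj}
\]
by $C_i(j)$ on the left and by $C_i(j-1)$ on the right. By \eqref{kill}, both $C_i(j)\alpha_{qj}$ and $\beta_{qj}C_i(j-1)$ are divisible by $p^{\eps_i}$. Hence so is $C_i(j)C_i(j-1)$. As $1\leq d\leq p-1$, these are two adjacent factors of $F_i(py)$, and therefore $p^{2K}\mid F_i(py)$. Lemma \ref{interp} gives $p^K\mid F_i(px)$, and \eqref{gain} proves the claim.

\smallskip
Now write $m=\sum_{i=0}^{\ell}m_ip^i$ in base $p$, with $m_\ell\neq0$, so that $\ell=\ord_pL_m$. We cut $[1,m)$ into blocks of the form $[jp^i,(j+1)p^i)$. The interval $[1,p^\ell)$ consists of $p-1$ blocks of each length $p^i$ with $i<\ell$. The interval $[p^\ell,m)$ consists of $m_\ell-1$ blocks of length $p^\ell$, followed by $m_i$ blocks of length $p^i$ for $i=\ell-1,\ldots,0$. Each block contributes to \eqref{prod} a factor $B_i(j)$, which is divisible by $p^{w_i-\eps_i}$. By the relation $(p-1)w_i=w_{i+1}-w_i-n$ and Legendre's formula, the sum of the $w_i$ over all blocks is
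\[
(w_\ell-n\ell)+\Big(\sum_{i=0}^{\ell}m_iw_i-w_\ell\Big)=n\ord_p(m!)-n\ell.
\]
There are fewer than $2p$ blocks of each length, so
\[
\ord_p(L_m^nu_m)\geq-2p(\eps_0+\cdots+\eps_\ell).
\]
The right side is zero for $p>2n-3$ by Claim 1. For each of the finitely many other primes it is $O\big((p-\frac14)^\ell\big)=o(m)$ by Claim 2.
\end{proof}

\section{The special value}\label{S3}

We first recall the setting of \cite[\S3]{Ke}. Let $\phi\in\ZZ[x_1^{\pm1},\ldots,x_n^{\pm1}]$ have reflexive Newton polytope $\Delta$. The equation $1-t\phi(\ux)=0$ defines a pencil $\X\to\PP^1$ of anticanonical hypersurfaces $X_t$ in the toric variety $\PP_\Delta$. Put $\lambda=t^{-1}$, $\Omega=\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_n}{x_n}$, and
\[
\omega_t=\frac{1}{(2\pi\ay)^{n-1}}\,\mathrm{Res}_{X_t}\frac{\Omega}{1-t\phi}.
\]
For $n=1$, cohomology means reduced cohomology. The polynomial $\phi$ is called
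\begin{itemize}[leftmargin={*}]
\item \emph{involutive} if $t\mapsto\sigma/t$, for some $\sigma\in\{\pm1\}$, lifts to a birational self-map $\mathcal I$ of $\X$ defined over $\QQ$;
\item \emph{principal} if the variation $H^{n-1}(X_t)$ is pure, and its smallest subvariation $\V$ containing $\omega$ has rank $n$ and all Hodge numbers $1$;
\item \emph{of conifold type} if its critical points in $(\CC^\times)^n$ with nonzero critical value are ordinary double points;
\item \emph{strongly tempered} if the symbol $\{x_1,\ldots,x_n\}$ extends to a motivic cohomology class on $\X\setminus X_0$, whose fiberwise regulators in $H^{n-1}(X_t,\CC/\QQ(n))$ have a single-valued holomorphic lift $\tilde\nu_t\in H^{n-1}(X_t,\CC)$ over the domain $U=\{\lambda\in\CC:\lambda\notin\phi(\RR_{<0}^n)\}$.
\end{itemize}
The \emph{truncated higher normal function} is then the holomorphic function
\[
\tilde V_\phi(\lambda)=\langle\tilde\nu_t,t\omega_t\rangle\in\mathcal O(U).
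\]
For general $t$ this pairing is the rational polarization $Q$, given by cup product on a desingularization of $X_t$.

Let $\D^\times_\phi\subset\CC^\times$ be the set of $t$ about which $\V$ has nontrivial monodromy, $\rr_\phi$ the least modulus of its elements, and $P(t)=\prod_{t_0\in\D^\times_\phi}(t/t_0-1)$. The Picard--Fuchs operator, a Fuchsian operator whose solutions are the periods of $\omega$, is normalized as
\[
D_\phi(t)=P(t)\delta_t^n+f_{n-1}(t)\delta_t^{n-1}+\cdots+f_0(t).
\]

Besides Griffiths transversality, we use three standard facts about this setting, all of which are also inputs in \cite{Ke}. Here $\nabla$ is the Gauss--Manin derivative along $\delta_t$.
\begin{enumerate}[label=(\alph*),leftmargin={*}]
\item The monodromy of $\V$ at $t=0$, where the fiber is the toric boundary, is maximally unipotent, and $\omega$ is a section of the canonical extension there. That is, $\omega_t=t^{N/2\pi\ay}\eta(t)$ in a flat rational frame, with $\eta$ holomorphic at $0$ and $N$ a rational, $Q$-skew, nilpotent matrix with one Jordan block. The invariant rational cycle $\gamma$ whose tube is $\{|x_1|=\cdots=|x_n|=1\}$ has period $\sum_{m\geq0}a_mt^m$, where $a_m$ is the constant term of $\phi^m$.
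\item At a conifold point $t_0\in\D_\phi^\times$, the exponents of $D_\phi$ are $0,1,\ldots,n-2$ and $\frac{n-2}2$. The last is the order of the period over a vanishing cycle (see \cite{AGV}).
\item $\nabla\tilde\nu=\pm(2\pi\ay)^{n-1}\omega$ \cite[\S4]{DK}. This expresses that the regulator current has differential $\Omega=\pm(2\pi\ay)^{n-1}\frac{dt}{t}\wedge\omega$ modulo $\QQ(n)$-chains.
\end{enumerate}

The following statement contains \cite[Thm.~3.2]{Ke}.

\begin{thm}\label{thB}
Suppose that the integral Laurent polynomial $\phi$ is reflexive, involutive, principal, of conifold type and strongly tempered, and that $\phi(-\ux)$ has positive coefficients. If $|\D_\phi^\times|=2$, $D_\phi\in\ZZ[t,\delta_t]$ and $\rr_\phi<e^{-n}$, then $\tilde V_\phi(0)\notin\QQ$.
\end{thm}

\subsection{Proof of Theorem \ref{thB}}
We drop the subscript $\phi$, and write $\delta=\delta_t$.

\subsubsection*{Step 1: The shape of the operator}
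As $X_t$ has trivial dualizing sheaf, $\omega_t$ spans the holomorphic top forms on a desingularization of the general fiber (for $n=1$, it spans reduced $H^0$). Hence $\mathcal I^*\omega_{\sigma/t}=g(t)\omega_t$ for some $g\in\CC(t)^\times$. Periods of such forms are birational invariants, so
\begin{equation}\label{sym}
y(t)\text{ is a solution of }D\iff g(t)^{-1}y(\sigma/t)\text{ is a solution of }D.
\end{equation}
In particular, $t\mapsto\sigma/t$ permutes the two points $t_1,t_2$ of $\D^\times$. It cannot fix the one of modulus $\rr<1$. So $t_1t_2=\sigma$, the two moduli are $\rr$ and $\rr^{-1}$, and $P=1-ct+\sigma t^2$ for some $c$. Since $D$ is Fuchsian at $\infty$, each $f_k$ has degree at most $2$.

At $t=0$, regard $\gamma$ as a functional on $\V$. By (a), $\gamma(\eta(0))=1$ and $\ker\gamma=\mathrm{im}\,N=\ker N^{n-1}$, so $N^{n-1}\eta(0)\neq0$. Some period is therefore a polynomial of degree exactly $n-1$ in $\log t$, up to $O(t\log^{n-1}t)$. The indicial operator at $0$ kills this polynomial, and so it equals $\delta^n$. In other words, all exponents at $0$ vanish, and all $f_k(0)=0$.

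At $t_j$, the indicial equation in $\rho$ is
\[
\rho(\rho-1)\cdots(\rho-n+2)\big[(\rho-n+1)(\delta P)(t_j)+f_{n-1}(t_j)\big]=0.
\]
By (b), the bracket vanishes for $\rho=\frac{n-2}2$. Thus $f_{n-1}$ and $\frac n2\delta P$ agree at $t_1$, $t_2$ and $0$, whence
\begin{equation}\label{sub}
f_{n-1}=\tfrac n2\,\delta P.
\end{equation}

By \eqref{sym}, the exponents at $\sigma/t_0$ are those at $t_0$ shifted by the order of $g$ at $t_0$. For $t_0\in\CC^\times$ the two points are both ordinary or both conifold, so this order is zero. Hence $g$ is a constant multiple of some $t^\mu$, and all exponents at $\infty$ equal $\mu$. The coefficient of $t^2$ in $D$ is then $\sigma(\delta+\mu)^n$, and \eqref{sub} forces $\mu=1$. We conclude that
\begin{equation}\label{shape}
D(t)=\delta^n-t\,h(\delta)+\sigma t^2(\delta+1)^n,\qquad h\in\ZZ[x].
\end{equation}
Moreover, in the coordinate $s=\sigma/t=\sigma\lambda$,
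\begin{equation}\label{flip}
D(t)\circ s=(-1)^n\sigma s^{-1}D(s),
\end{equation}
because the two sides have the same solutions, by \eqref{sym}, and the same leading coefficient.

\subsubsection*{Step 2: The constant terms}
By (a) and \eqref{shape}, the integers $a_m$ satisfy \eqref{rec} for $k\geq0$, with $a_{-1}=0$ and $a_0=1$. They also satisfy \eqref{lucas}. This is due to Samol and van Straten \cite{SvS}, and the proof (cf.\ \cite[Thm.~2.1]{HS}) is short. We have
\[
\phi(\ux)^{pj+d}\equiv\phi(x_1^p,\ldots,x_n^p)^j\,\phi(\ux)^d\pmod p.
\]
If $p\underline v$ is an exponent of $\phi^d$, with $\underline v\in\ZZ^n$ and $d<p$, then $\underline v\in\frac dp\Delta$ is an interior lattice point of $\Delta$, and so is $\underline0$. The constant term on the right is thus $a_ja_d$. Hence Theorem \ref{thA} applies to our recurrence.

\subsubsection*{Step 3: The normal function}
Let $Y=Q(\omega,\nabla^{n-1}\omega)$. Transversality gives $Q(\nabla^i\omega,\nabla^j\omega)=0$ for $i+j<n-1$. Together with (c), this shows that $\delta^kQ(\tilde\nu,\omega)=Q(\tilde\nu,\nabla^k\omega)$ for $k<n$, while for $k=n$ there is an extra term $\pm(2\pi\ay)^{n-1}Y$. Since $D$ kills $\omega$,
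\begin{equation}\label{inh}
D(t)\,Q(\tilde\nu,\omega)=\pm(2\pi\ay)^{n-1}PY.
\end{equation}

We check that the right side is a nonzero rational constant. Differentiating the transversality relations gives $Q(\nabla^i\omega,\nabla^{n-1-i}\omega)=(-1)^iY$ for $0\leq i<n$. Differentiate once more and take the alternating sum over $i$. As $Q$ is $(-1)^{n-1}$-symmetric, the result is $n\,\delta Y=2Q(\omega,\nabla^n\omega)$. But $P\,Q(\omega,\nabla^n\omega)=-f_{n-1}Y$, so $\delta(PY)=0$ by \eqref{sub}. Letting $t\to0$ and using (a), we find
\[
(2\pi\ay)^{n-1}PY=Q\big(\eta(0),N^{n-1}\eta(0)\big).
\]
The bilinear form $Q(\,\cdot\,,N^{n-1}\,\cdot\,)$ is rational and nonzero, and it vanishes when either argument lies in $\mathrm{im}\,N=\ker\gamma$. It is therefore $Q_0\,\gamma\otimes\gamma$ with $Q_0\in\QQ^\times$. Since $\gamma(\eta(0))=1$, the constant is $Q_0$.

Now $Q(\tilde\nu,\omega)=\sigma s\tilde V$, so \eqref{flip} turns \eqref{inh} into
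\begin{equation}\label{inh2}
D(s)\tilde V=\pm Q_0s.
\end{equation}
Expand $\tilde V=\sum_{m\geq0}v_ms^m$. By \eqref{shape} and \eqref{inh2}, the sequence $(v_k)$ satisfies \eqref{rec} for $k\geq1$, and
\begin{equation}\label{init}
v_0=\tilde V(0),\qquad v_1=h(0)v_0\pm Q_0.
\end{equation}

\subsubsection*{Step 4: The contradiction}
At any point of $\RR_{>0}^n$, some monomial of $\phi(-\ux)$ is at least $1$, because $\underline0\in\Delta$. The coefficients are positive integers, so $\phi(\RR_{<0}^n)\subset[1,\infty)$, and $\tilde V$ is holomorphic for $|s|<1$. Equation \eqref{inh2} has no singular point with $\rr<|s|<\rr^{-1}$, so $\tilde V$ continues along rays to the whole disk $|s|<\rr^{-1}$. Thus
\[
\limsup_{m\to\infty}|v_m|^{1/m}\leq\rr<e^{-n}.
\]

Suppose that $v_0\in\QQ$. By \eqref{init} there is an integer $R\geq1$ with $Rv_0,Rv_1\in\ZZ$, and Theorem \ref{thA} shows that the numbers $E_mL_m^nRv_m$ are integers. They tend to zero, since $E_mL_m^n=e^{nm+o(m)}$ by the Prime Number Theorem. So $v_m=0$ for all large $m$. Running \eqref{rec} backwards gives $v_1=v_0=0$, which contradicts \eqref{init}. \qed

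\subsection{Limits of the method}
For $p\leq2n-3$, Theorem \ref{thA} allows a subexponential loss, and we have not determined the exact denominators at these primes. The loss has no effect on the criterion. We also used that $\sigma$ is a unit, in Lemma \ref{good}. For this reason we make no claim about the variant announced in \cite[Prop.~3.3]{Ke}, where the involution is $t\mapsto1/(Ct)$ and $C$ may have prime factors.

\section{Ap\'ery's examples}\label{S4}

The hypotheses of Theorem \ref{thB} are checked for the following two polynomials in \cite[\S5]{Ke}, where the special values are also computed. We indicate what \S\ref{S2} says about them.

\subsection{$n=2$}
For $\phi=(1-x_1)(1-x_2)(1-x_1-x_2)/x_1x_2$ one has $\sigma=-1$, $h=11x^2+11x+3$ and $\tilde V_\phi(0)=\zeta(2)$. There are no primes $p\leq2n-3$, so $E_m=1$ and we recover Ap\'ery's bound $L_m^2u_m\in\ZZ$ exactly.

\subsection{$n=3$}
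For
\[
\phi=\frac{(x_1-1)(x_2-1)(x_3-1)(1-x_1-x_2+x_1x_2-x_1x_2x_3)}{x_1x_2x_3}
\]
one has $\sigma=1$, $h=(2x+1)(17x^2+17x+5)$ and $\tilde V_\phi(0)=-2\zeta(3)$. The sequence $a_m$ begins $1,5,73$, so all three digits are good for $p=3$, and Claim 2 is needed only for $p=2$. The Fermi family of \cite{PS}, which serves as the facile cover in \cite{Ke}, plays no part.

\end{document}
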